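\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Axial and shear factorizations of measure-preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
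An axial map of a product space changes one coordinate and leaves the others fixed. The problem of building arbitrary transformations from finitely many axial ones goes back to Banach and Ulam. We solve it for measure-preserving transformations. Every automorphism of $[0,1]^d$ with Lebesgue measure, $d\geq2$, is almost everywhere a composition of $3d-2$ measure-preserving axial maps, and a generic automorphism needs that many. We determine exactly which orders of updating the coordinates reach every automorphism. We then show that every automorphism of the two-torus is a composition of $63$ measurable shears $(x+f(y),y)$ and $(x,y+g(x))$. In particular, the automorphism group of a standard atomless probability space is a product of finitely many abelian subgroups. Both constructions use the generalized Rosenblatt transform to move information between uniform coordinates without losing it.
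\end{abstract}

\section{Introduction}

A map of a product space is \emph{axial} if it changes only one coordinate, by a rule that may depend on all of them. Ulam asked whether compositions of axial homeomorphisms approximate every homeomorphism of the plane. Banach asked whether every permutation of $\mathbb N^2$ is exactly a finite composition of axial permutations \citep[Problems~20 and~47]{mauldin}. For permutations the answer is yes. On a finite $d$-dimensional grid, $2d-1$ axial permutations suffice, a basic fact in the theory of switching networks \citep{benes}.

The continuum counterpart of a grid permutation is a measure-preserving transformation of the cube. The finite theorem shows that compositions of axial maps are dense among these, but the factors need not converge as the grid is refined. The constructions for infinite sets, for their part, do not preserve measure. To our knowledge, it has remained open whether finitely many measure-preserving axial maps always suffice, even for the square.

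We settle this using the generalized Rosenblatt transform as developed by \citet{cm}. They show that a random object can be converted, in any admissible order, into independent uniform variables from which it can be reconstructed. One can therefore pass from one order to another without losing information. We regard these uniform variables as coordinates on the probability space, and use the freedom in choosing them to connect two given coordinate systems. The paper has three parts.

\begin{enumerate}[label=(\roman*)]
\item \emph{Frames and the Rosenblatt transform (Section~\ref{sec:frames}):}
We describe automorphisms as changes of coordinates and record two tools. One encodes missing information in an independent uniform variable. The other approximately replaces auxiliary randomness by a function of an existing coordinate.

\item \emph{Factorization into axial maps (Section~\ref{sec:axial}):}
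We characterize the update orders that reach every automorphism of the $d$-dimensional cube. The shortest have length $3d-2$. Thus the square needs four factors where a finite grid needs three, and the gap grows with the dimension.

\item \emph{Factorization into shears (Section~\ref{sec:shear}):}
On the two-torus, boundedly many factors suffice even if each may only translate the horizontal circles or the vertical circles. Every automorphism is therefore built from addition and $63$ measurable functions of one variable. No bound of this kind holds uniformly over finite grids.
\end{enumerate}

All proofs are in the supplement following the references, whose sections are numbered S1--S4.

\subsection{Related work}

Banach's problem was solved by \citet{nos}. \citet{eg} and \citet{grz} treated products of arbitrary sets, where four axial permutations suffice for two factors. Ulam's topological question was studied by \citet{egg}, and Borel versions by \citet{szy}. \citet{ak} proved that every permutation of the plane is a composition of $209$ shears given by arbitrary functions, and \citet{abert} proved that infinite symmetric groups are finite products of abelian subgroups. These results do not give measure-preserving factors. Theorem~\ref{thm:shear} and Corollary~\ref{cor:abelian} are measure-theoretic counterparts of the last two.

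On the square, a factorization of length three amounts to a common independent complement of two $\sigma$-fields. Independent complements go back to \citet{rokhlin}, and \citet{sudakov} constructed common ones under an absolute continuity hypothesis. The obstruction in our lower bound is related to the criterion of \citet{douglas} and \citet{lind} for extreme doubly stochastic measures, and to the examples of \citet{losert}.

Several of our techniques are borrowed. Baire category in a space of couplings is the method of Burton and Rothstein; see \citet{bks}. Turning constrained couplings into bijections by storing information at fine scales also appears in \citet{bps}. The passage from local density to a category statement is Dougherty's lemma, as used by \citet{king}. A composition of shears is a Feistel network, and our use of outer rounds to separate inputs follows an idea of \citet{nr}. Working with auxiliary registers that cannot be initialized is reminiscent of catalytic computation \citep{catalytic}.

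\section{Frames and the Rosenblatt transform}
\label{sec:frames}

We identify $[0,1)$ with $\T=\R/\Z$. A \emph{torus} is a group $K=\T^r$, $r\geq1$, with its uniform measure $\lambda$ and its invariant maximum metric $|x-y|$. Maps and $\sigma$-fields are taken modulo null sets. The measurable maps between two tori form a Polish space $L^0(K,K')$ under the metric $\int|f-g|\,d\lambda$, and the continuous maps are dense in it.

Let $\Aut(K)$ be the group of invertible measure-preserving transformations of $K$. We call them \emph{automorphisms}; they need not respect the group law. A property is \emph{generic} if it holds on a comeager set. We use the following standard facts \citep{halmos,brown,kechris}. Under convergence in measure, $\Aut(K)$ is a Polish group. The maps that permute the cubes of a regular grid by translations are dense in it. The graph measures $\gamma_T=(\mathrm{id},T)_\#\lambda$ are weakly dense among the couplings of $\lambda$ with itself, and $T_n\to T$ if and only if $\gamma_{T_n}\to\gamma_T$ weakly.

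\begin{definition}[Frame]
A \emph{frame} on a standard probability space is a uniformly distributed torus-valued random variable that generates the whole $\sigma$-field.
\end{definition}

Two frames $X,Y$ with values in $K$ satisfy $Y=T(X)$ for a unique $T\in\Aut(K)$. If they have the form $(B,U)$ and $(B,U')$, Fubini's theorem gives $U'=R_B(U)$ for a measurable family of automorphisms $(R_b)$.

\subsection{Uniformization and reconstruction}

The next statement combines Theorem~2.4 and Lemma~S2.2 of \citet{cm}. It extends the classical constructions of \citet{rosenblatt} and \citet[Proposition~2.1]{rusch}.

\begin{lemma}[Conditional Rosenblatt transform]
\label{lem:ros}
Let $B$ and $\xi$ take values in standard Borel spaces, and let $Q(B,\cdot)$ be the conditional law of $\xi$ given $B$. Order the values of $\xi$ by a Borel embedding in $\R$. If $V$ is uniform and independent of $(B,\xi)$, then
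\[
U=Q(B,\{y:y\prec\xi\})+V\,Q(B,\{\xi\})
\]
is uniform and independent of $B$, and $\xi=g(B,U)$ almost surely for a measurable map $g$. In particular, if $Q(B,\cdot)$ is almost surely atomless, then $\sigma(B,U)=\sigma(B,\xi)$.
\end{lemma}

\subsection{Removing auxiliary randomness}

A factorization may use only the given coordinates. The following lemma lets one of them imitate an auxiliary uniform variable, relative to several $\sigma$-fields at once.

\begin{lemma}[Simultaneous derandomization]
\label{lem:derand}
Let $B$ be a torus-valued random variable on $\Omega$. For $j$ in a finite set, let $\psi_j:\Omega\times[0,1)\to\R$ be bounded and measurable, and let $\cA_j$ be a $\sigma$-field given which the law of $B$ is almost surely atomless. There are Borel maps $\vartheta_n$ with values in $[0,1)$ such that, for every $j$,
\[
\E\bigl[\psi_j(\cdot,\vartheta_n(B))\mid\cA_j\bigr]\longrightarrow
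\E\Bigl[\int_0^1\psi_j(\cdot,x)\,dx\Bigm|\cA_j\Bigr]\qquad\text{in }L^2.
\]
\end{lemma}

\section{Factorization into axial maps}
\label{sec:axial}

Fix $d\geq2$. An element of $\Aut(\T^d)$ is \emph{$i$-axial} if it fixes every coordinate other than the $i$-th. The order in which coordinates are updated is a word in the letters $1,\ldots,d$.

\subsection{Universal update orders}

\begin{definition}[Complete and universal words]
A word is \emph{complete} if it contains all $d$ letters. We say that $T$ \emph{factors along} $i_1\cdots i_k$ if $T=T_k\circ\cdots\circ T_1$, where each $T_t\in\Aut(\T^d)$ is $i_t$-axial. A word is \emph{universal} if every $T\in\Aut(\T^d)$ factors along it.
\end{definition}

\begin{theorem}[Characterization of universal words]
\label{thm:axial}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the word $i_1\cdots i_k$ is universal;
\item there are $1\leq a\leq b\leq k$ such that $i_1\cdots i_a$, $i_a\cdots i_b$ and $i_b\cdots i_k$ are all complete.
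\end{enumerate}
Moreover, a generic automorphism factors only along universal words. Hence every automorphism is a composition of $3d-2$ axial automorphisms, and a generic one is not a composition of fewer.
\end{theorem}

On the square, both $1212$ and $2121$ are universal. A familiar map already needs four factors.

\begin{example}[The baker's map]
Let $X$ be uniform on the square, and put $Y_1=2X_1\bmod1$ and $Y_2=(X_2+\fl{2X_1})/2$. A factorization along $212$ would give a variable $W$ for which $(X_1,W)$ and $(Y_1,W)$ are both frames. The first property makes the bit $\fl{2X_1}$ independent of $(Y_1,W)$, contradicting the second. Since $X_2=2Y_2\bmod1$, the same argument excludes $121$.
\end{example}

\subsection{Constructing the intermediate frames}
\label{sec:labels}

Fix $T$ and a word satisfying (ii). Collapsing runs of equal letters preserves (ii), so assume $i_t\neq i_{t+1}$. Take $a$ as small and $b$ as large as possible.

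We give a label to each variable that a factorization would contain. Let $F_0$ be a $d$-tuple of distinct labels, and obtain $F_t$ from $F_{t-1}$ by putting a new label in position $i_t$. The labels in $F_0$ are \emph{initial}, those in $F_k$ are \emph{final}, and the rest are \emph{free}. The tuple $F_t$ contains an initial label exactly when $t<a$, and a final label exactly when $t\geq b$. Since $i_a\cdots i_b$ is complete,
\begin{equation}
\label{eq:sep}
F_s\text{ and }F_t\text{ have no common label when }s<a\text{ and }t\geq b.
\end{equation}

Let $\cC_T$ be the set of laws of $\T$-valued families $W=(W_v)$, indexed by the labels, such that every $W_{F_t}$ is uniform on $\T^d$ and $W_{F_k}=T(W_{F_0})$. This set is weakly compact, since it is defined by prescribing marginals. It is nonempty, since the free variables can be taken to be independent uniforms that are independent of $W_{F_0}$.

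\begin{proposition}[Generic laws consist of frames]
\label{prop:generic}
Under a generic law in $\cC_T$, each $W_{F_t}$ generates $\sigma(W)$.
\end{proposition}

The proof applies Lemma~\ref{lem:ros} to encode the information missing from $W_{F_t}$ in a uniform variable. This variable is stored as a difference of fine digits of two coordinates that occur together only in $F_t$. Every other tuple sees at most one term of the difference.

\subsection{The obstruction to shorter words}

When (ii) fails, some nonconstant variable must be independent of an input coordinate and also independent of an output coordinate. Generically, no such variable exists.

\begin{proposition}[No common independent variable]
\label{prop:obstruct}
Let $X$ be the identity frame on $\T^d$ and put $Y=T(X)$. For generic $T$ and all $i,j$, the sums $f(X_i)+g(Y_j)$ with $f,g\in L^2(\T)$ are dense in $L^2(\T^d)$. Consequently, a function of $X$ that is independent of $X_i$ and independent of $Y_j$ is constant.
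\end{proposition}

\subsection{Laws with densities}

Rosenblatt transforms at the two ends extend the upper bound to nonuniform laws. If their index orders match the update order, they cost no further factors.

\begin{corollary}[Factorization between absolutely continuous laws]
\label{cor:density}
Let $T$ be a measure-space isomorphism between two absolutely continuous probability laws on $\R^d$. Then $T$ is a composition of $3d-2$ axial isomorphisms between absolutely continuous probability laws on $\R^d$.
\end{corollary}

\section{Factorization into shears}
\label{sec:shear}

An axial map of $\T^2$ is still described by a function of two variables. A \emph{shear} is a map
\[
(x,y)\mapsto(x+f(y),y)\qquad\text{or}\qquad(x,y)\mapsto(x,y+f(x)),\qquad f\in L^0(\T,\T).
\]

\begin{theorem}[Bounded generation by shears]
\label{thm:shear}
Every $T\in\Aut(\T^2)$ is almost everywhere equal to a composition of $63$ shears.
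\end{theorem}

On $(\Z/n\Z)^2$ there are at most $2n^{kn}$ compositions of $k$ shears and $(n^2)!$ permutations, so the number of shears needed grows at least linearly in $n$. The theorem therefore depends on having arbitrarily fine scales available.

\subsection{Trajectories and auxiliary coordinates}

Let $K$ be a torus and $f_1,\ldots,f_k\in L^0(K,K)$. Starting from a uniform pair $(Z_0,Z_1)$, define the \emph{trajectory}
\[
Z_{i+1}=Z_{i-1}+f_i(Z_i),\qquad1\leq i\leq k.
\]
We call the $i$-th step a \emph{round}. Write $\omega_i=(Z_i,Z_{i+1})$, and let $\Phi(f_1,\ldots,f_k)\in\Aut(K^2)$ be the map $\omega_0\mapsto\omega_k$. It depends continuously on the $f_i$. For $K=\T$ and even $k$, it is a composition of $k$ alternating shears, the first of which is horizontal. Let $\cL_k(K)$ be the weak closure of the set of laws of trajectories $(Z_0,\ldots,Z_{k+1})$.

\begin{lemma}[Auxiliary coordinates]
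\label{lem:aux}
For tori $K$ and $K'$, projection onto the $K$-components maps $\cL_k(K\times K')$ into $\cL_k(K)$.
\end{lemma}

Auxiliary coordinates let us carry out any finite permutation by a linear map. We represent a symbol by the position of the largest entry in an array, and then permute the array.

\begin{lemma}[Seven rounds are dense]
\label{lem:seven}
For every torus $K$, the maps $\Phi(f_1,\ldots,f_7)$ are dense in $\Aut(K^2)$.
\end{lemma}

\subsection{Noisy trajectories}

We next allow additive noise in three pairs of rounds, with arbitrary dependence between the pairs. Each pair determines a Rosenblatt transform of the whole sequence, in an index order that begins with the current state and the current noise. The thirteen rounds between two pairs carry out the change of order.

\begin{proposition}[Realization of dependent noise]
\label{prop:noise}
Let $f_1,\ldots,f_{32}\in L^0(\T,\T)$, and let $(Z_0,\ldots,Z_{33})$ be a random sequence in $\T$ with $\omega_0$ uniform. Put $N_i=Z_{i+1}-Z_{i-1}-f_i(Z_i)$, and suppose that:
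\begin{enumerate}[label=(\roman*)]
\item $N_i=0$ for $i\notin\{1,2,16,17,31,32\}$;
\item for each $j\in\{1,16,31\}$, the variables $\omega_{j-1},N_j,N_{j+1}$ are independent, and the last two have densities.
\end{enumerate}
Then the law of $(Z_0,\ldots,Z_{33})$ belongs to $\cL_{32}(\T)$.
\end{proposition}

\subsection{From approximation to equality}

By varying only the dependence between small noises, we can make the endpoints satisfy $\omega_{32}=T(\omega_0)$ for any $T$ in some open set.

\begin{proposition}[Local density]
\label{prop:local}
For every nonempty open $O\subseteq L^0(\T,\T)^{32}$, the closure of $\Phi(O)$ has nonempty interior in $\Aut(\T^2)$.
\end{proposition}

Together with Lemma~\ref{lem:seven}, this implies that a generic automorphism is exactly a composition of $32$ shears. Theorem~\ref{thm:shear} follows because any two translates of a comeager set intersect.

\begin{corollary}[Abelian subgroups and higher dimensions]
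\label{cor:abelian}
The automorphism group of a standard atomless probability space is a product of $63$ mutually conjugate abelian subgroups. For $d\geq2$, every element of $\Aut(\T^d)$ is a composition of $63(3d-2)$ maps, each of which adds to one coordinate a measurable function of the others.
\end{corollary}

\section{Discussion}

Theorem~\ref{thm:axial} determines both the number of measure-preserving axial factors and the orders in which they may be applied. The excess over the finite bound $2d-1$ has a specific cause: generically, no intermediate coordinate can share one frame with part of the input and another with part of the output.

For shears we have not determined the optimal number. It lies between $4$ and $63$. Our factorizations hold almost everywhere and come from category arguments, so they give no regularity of the factors, even when $T$ is smooth. We also leave open the shear problem for the plane with its infinite measure, since the proof of Proposition~\ref{prop:local} uses noise densities bounded away from zero.

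\section*{AI Disclosure}

This paper was written by an AI system, Claude. The proofs have not been refereed or formally verified, and most of the older literature is cited from memory.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\LARGE Supplementary material}\end{center}

\section{Notation}

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning}\\
\midrule
$\Z_m$&$\{0,\ldots,m-1\}$ with addition modulo $m$.\\
$\fl{mx}$&Coordinatewise first digit in base $m$; the index of the grid cube containing $x$.\\
$F_t,\ W_{F_t}$&Labels present after $t$ axial steps, and the corresponding variables.\\
$\cC_T$&Laws with all $W_{F_t}$ uniform and $W_{F_k}=T(W_{F_0})$.\\
$\cA_t$&$\sigma$-field generated by the initial or final variables in $W_{F_t}$.\\
$\omega_i,\ \Phi$&The pair $(Z_i,Z_{i+1})$, and the map from $\omega_0$ to the last pair.\\
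$\cL_k(K)$&Weak closure of the laws of $k$-round trajectories over $K$.\\
$\gamma_T$&Law of $(X,T(X))$ for uniform $X$.\\
\bottomrule
\end{tabular}
\end{center}

Probability spaces are enlarged when needed. A \emph{fresh} variable is independent of all those introduced before it.

\section{Proofs for Section~\ref{sec:frames}}

\begin{proof}[Proof of Lemma~\ref{lem:derand}]
After centering and scaling, assume $\int_0^1\psi_j(\cdot,x)\,dx=0$ and $|\psi_j|\leq1$. Partition the torus into cubes $Q$ of side $1/n$. Choose $\vartheta$ at random, with independent uniform values $x_Q$ on these cubes. For fixed values $x_Q$,
\[
\E[\psi_j(\cdot,\vartheta(B))\mid\cA_j]=\sum_Q\E[\mathbf1_Q(B)\psi_j(\cdot,x_Q)\mid\cA_j].
\]
As functions of the $x_Q$, the summands are independent centered elements of $L^2(\Omega)$, bounded pointwise by $\Pr(B\in Q\mid\cA_j)$. The mean squared norm of their sum is therefore at most
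\[
\E\sum_Q\Pr(B\in Q\mid\cA_j)^2\leq\E\max_Q\Pr(B\in Q\mid\cA_j).
\]
This tends to zero by atomlessness and bounded convergence. Sum over $j$, and take for $\vartheta_n$ a realization at which the sum of the squared norms does not exceed its mean.
\end{proof}

\section{Proofs for Section~\ref{sec:axial}}

We use the setting of Section~\ref{sec:labels}. The initial variables are the coordinates of a uniform vector $X$, and the final variables are those of $Y=T(X)$. An \emph{$m$-array} is a family $D=(D_v)$ of $\Z_m$-valued variables, indexed by the free labels and defined jointly with $X$. Write $D_{F_t}$ for the entries with labels in $F_t$.

The \emph{defect at $t$} is the expected total variation distance between the conditional law of $D_{F_t}$ given $\cA_t$ and the uniform law. The array is \emph{exact at $t$} if this defect is zero, and \emph{exact} if it is exact at every $t$. Changing an array on an event of probability $p$ changes each defect by at most $p$. An exact array gives a law in $\cC_T$ by \emph{filling in}: for free $v$, set $W_v=(D_v+V_v)/m$ with fresh uniforms $V_v$.

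\begin{lemma}[Repair of small defects]
\label{lem:repair}
Fix $m$. If $D^n$ are $m$-arrays whose defects all tend to zero, there are exact $m$-arrays $\widetilde D^n$, defined jointly with $(X,D^n)$, such that $\Pr(\widetilde D^n\neq D^n)\to0$.
\end{lemma}

\begin{proof}
We suppress $n$ and make finitely many changes, each on an event of probability $o(1)$. Exactness at $0$ and $k$ is vacuous.

For $t=1,\ldots,a-1$ in turn, let $v$ be the label that enters at step $t$. It is free by \eqref{eq:sep}. Given $\cA_t$ and the other entries of $D_{F_t}$, the law of $D_v$ has expected distance from uniform at most twice the defect at $t$. Use a maximal coupling to replace $D_v$ by a variable whose conditional law is uniform. The other labels of $F_t$ lie in $F_{t-1}$, where the array is already exact, so it is now exact at $t$. Earlier tuples do not contain $v$ and are unaffected.

Do the same for $t=k-1,\ldots,b$, changing the entry whose label leaves at step $t+1$. By \eqref{eq:sep}, this does not affect any $F_s$ with $s<a$. The array is now exact for $t<a$ and for $t\geq b$.

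For the remaining $t$, the field $\cA_t$ is trivial. Let $\mathcal X$ be the set of nontrivial characters of the group of array values that depend only on the labels in some single $F_t$. Put
\[
c_\chi=\E\chi(D),\qquad\theta=\sum_{\chi\in\mathcal X}|c_\chi|=o(1).
\]
If $\theta=0$, the array is exact. Otherwise let $D'$ be a fresh array with density $1-\theta^{-1}\sum_{\chi\in\mathcal X}c_\chi\overline\chi$ relative to the uniform law. This function is real and nonnegative and has mean one. For $\chi\in\mathcal X$ we have $\E\chi(D')=-c_\chi/\theta$.

Replace $D$ by $D'$ on a fresh event of probability $\theta/(1+\theta)$. Every character in $\mathcal X$ now has mean zero, which gives exactness for $a\leq t<b$. For every other $t$, the characters in $\mathcal X$ that depend only on $F_t$ had $c_\chi=0$. Thus $D'$ is exact at $t$, as is $D$, and so is their mixture.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
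For $\mu\in\cC_T$ put
\[
e_t(\mu)=\inf_h\E_\mu|W-h(W_{F_t})|,
\]
where $h$ ranges over Borel maps. The infimum is unchanged if $h$ is required to be continuous, so $e_t$ is upper semicontinuous. If $e_t(\mu)=0$, then $W$ is a limit in probability of functions of $W_{F_t}$, and so is itself such a function. By Baire's theorem, it suffices to show that $\{e_t<\varepsilon\}$ is dense for every $t$ and $\varepsilon>0$.

Fix $t$, a family $W$ with law in $\cC_T$, and a large integer $m$. Let $\xi=\fl{mW}$ be the vector of all first digits, and let $D$ be its free part. Then $D$ is an exact $m$-array. For any $\delta>0$ we shall find $W'$ with law in $\cC_T$ such that:
\begin{enumerate}[label=(\alph*)]
\item the laws of $\fl{mW'}$ and $\xi$ are within $\delta$ in total variation;
\item $\fl{mW'}$ agrees with a function of $W'_{F_t}$ with probability at least $1-\delta$.
\end{enumerate}
The law of $W'$ is then within Prokhorov distance $1/m+\delta$ of the law of $W$, and its value of $e_t$ is at most $1/m+\delta$. This proves the required density.

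\emph{The endpoints $t=0,k$.}
By Lemma~\ref{lem:ros}, write $D=g(X,U)$ with $U$ uniform and independent of $X$. For $0<s<k$, the field $\cA_s$ is generated by a proper subset of the coordinates of $X$ or of $Y$. Hence $X$ is conditionally atomless given $\cA_s$.

Apply Lemma~\ref{lem:derand} with $B=X$, treating $U$ as the variable to be replaced. Use the indicators of the values of $D_{F_s}$, paired with $\cA_s$, and the indicators of the values of $\xi$, paired with the trivial field. The arrays $D^n=g(X,\vartheta_n(X))$ have defects tending to zero, and the law of $(\fl{mX},D^n,\fl{mY})$ tends to that of $\xi$. This triple is a function of $X$, and equally of $Y$. Repairing $D^n$ and filling in gives (a) and (b) for large $n$.

\emph{The case $0<t<k$.}
Let $v$ be the label that enters at step $t$, and $v'$ the label that leaves at step $t+1$. They are distinct because $i_t\neq i_{t+1}$, and $F_t$ is the only tuple containing both. The label $v$ is free or final, and $v'$ is free or initial. Since no tuple contains both an initial and a final label, at least one of them is free. Reversing the word and replacing $T$ by $T^{-1}$ if necessary, assume that $v$ is free.

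Let $B_t$ consist of $D_{F_t}$ and the variables generating $\cA_t$. Apply Lemma~\ref{lem:ros} to $\xi$ given $B_t$. We obtain a uniform $U$, independent of $B_t$, such that $\xi$ is a function of $(B_t,U)$. By martingale convergence, there is an integer $l$ such that $\xi$ agrees with a function of $(B_t,\fl{lU})$ with probability at least $1-\delta/2$.

Append second digits to form the $ml$-array $D_w^*=lD_w+E_w$. For $w\neq v$, let the $E_w$ be fresh uniform elements of $\Z_l$, and set
\[
E_v=\fl{lU}+\zeta\pmod l,
\]
where $\zeta$ is chosen as follows.

If $v'$ is free, take $\zeta=E_{v'}$. The array is exact at $t$ because $U$ is independent of $B_t$. Every other tuple omits $v$ or $v'$, so its second digits are jointly uniform and independent of $(X,D)$. Thus $D^*$ is exact.

If $v'$ is initial, take $\zeta=\fl{l\vartheta_n(W_{v'})}$, with $\vartheta_n$ still to be chosen. Then $\zeta$ is a function of $B_t$, so the array is again exact at $t$. It is also exact at every tuple that omits $v$. Consider $s\neq t$ with $v\in F_s$. Here $t<a$, so \eqref{eq:sep} gives $t<s<b$. Thus $\cA_s$ is generated by initial variables other than $W_{v'}$, and $W_{v'}$ is conditionally atomless given $\cA_s$. A fresh uniform $\zeta$ would make the array exact at $s$. Lemma~\ref{lem:derand}, with $B=W_{v'}$, therefore provides $\vartheta_n$ for which all these defects tend to zero.

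In both cases, $B_t$ and $\fl{lU}=E_v-\zeta\pmod l$ can be read from $D^*_{F_t}$ and $\cA_t$. Apply Lemma~\ref{lem:repair} with the fixed modulus $ml$ to make the array exact, changing it with probability at most $\delta/2$. Filling in gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruct}]
The integer-valued functions that are constant on the cubes of some grid form a countable set with dense linear span in $L^2(\T^d)$. Fix such a function $h$, indices $i,j$, and $\varepsilon>0$. The set of $T$ for which
\[
\|h(X)-f(X_i)-g(Y_j)\|_2<\varepsilon\quad\text{for some continuous }f,g
\]
is open. It suffices to prove that it is dense.

Fix $T$ and a large $m$, and put $C=\fl{mY}$. Let $V$ be a fresh uniform variable and $M$ a positive integer. Given $X$, the law of $h(X)+\fl{MV}$ is within $\|h\|_\infty/M$ of the uniform law on $\{0,\ldots,M-1\}$. Take $M$ large and apply Lemma~\ref{lem:derand} with $B=X_i$ and the trivial field. We obtain a finite-valued variable
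\[
S=h(X)+\fl{M\vartheta(X_i)}
\]
for which the law of $(S,C)$ is as close as we wish, in total variation, to the product of its marginals. The space is atomless, so we may repartition each level set of $S$ to obtain a uniform variable $C'$, independent of $S$, with $\Pr(C'\neq C)$ as small as we wish.

Partition $[0,1)$ into intervals $I_s$ of lengths $\Pr(S=s)$. Define $T'$ by mapping each set $\{C'=c,\ S=s\}$ isomorphically onto
\[
\{y:\fl{my}=c,\ my_j-\fl{my_j}\in I_s\}.
\]
This is possible because both sets have measure $m^{-d}\Pr(S=s)$. Then $T'\in\Aut(\T^d)$ and $\int|T'-T|\,d\lambda\leq1/m+\Pr(C'\neq C)$. Moreover, $S$ is a function of $T'(X)_j$. Hence $h(X)$ is exactly the sum of a bounded function of $X_i$ and a bounded function of $T'(X)_j$. Approximating these two functions in $L^2$ by continuous ones proves density.

For the last assertion, consider an event independent of $X_i$ and independent of $Y_j$. Its centered indicator is orthogonal to every sum $f(X_i)+g(Y_j)$, so it vanishes.
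\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axial}]
(ii)$\Rightarrow$(i): Fix $T$ and choose a law as in Proposition~\ref{prop:generic}. The frames $W_{F_{t-1}}$ and $W_{F_t}$ differ only in position $i_t$, so they are related by an $i_t$-axial automorphism $T_t$. The composition of these maps is $T$. Letters removed when collapsing runs receive the identity map.

(i)$\Rightarrow$(ii): Let $T$ be generic in the sense of Proposition~\ref{prop:obstruct}, and suppose that it factors along $i_1\cdots i_k$. We show that (ii) holds, which also proves the assertion about generic automorphisms. Write $X^t=T_t\circ\cdots\circ T_1(X)$.

If a letter $l$ never occurs, then $Y_l=X_l$ and any other coordinate of $X$ is independent of both, which is impossible. So the word is complete. Let $i_1\cdots i_a$ be its shortest complete prefix and $i_b\cdots i_k$ its shortest complete suffix. Then
\[
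X^t_{i_a}=X_{i_a}\quad(t<a),\qquad X^t_{i_b}=Y_{i_b}\quad(t\geq b).
\]
If $b<a$, then $i_a\neq i_b$, and $X_{i_a}$ and $Y_{i_b}$ are distinct coordinates of $X^b$. Their sum modulo one is uniform and independent of each, again a contradiction. Thus $a\leq b$. If a letter $l$ is absent from $i_a\cdots i_b$, then $X^{a-1}_l=X^b_l$ is independent of $X_{i_a}$ and independent of $Y_{i_b}$. This too is impossible, so (ii) holds.

Finally, (ii) forces $k\geq3d-2$. The cyclic word $12\cdots d\,12\cdots$ of length $3d-2$ satisfies (ii) with $a=d$ and $b=2d-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $X$ have the first law, put $Y=T(X)$, and use the cyclic word of length $3d-2$. Let $\widetilde X$ be the Rosenblatt transform of $X$ in the index order $d,d-1,\ldots,1$. Let $\widetilde Y$ be that of $Y$ in the order in which the final labels enter. By Lemma~\ref{lem:ros}, both are frames. Theorem~\ref{thm:axial} connects them by a sequence of frames.

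In each of these frames, the initial or final variables present form a prefix of the corresponding index order. They therefore generate the same $\sigma$-field as the corresponding coordinates of $X$ or $Y$. Replace them by those coordinates. Each tuple still generates $\sigma(X)$, and consecutive tuples still differ in one position. The law of each tuple is a product of uniform laws and a marginal of $X$ or $Y$, so it is absolutely continuous.
\end{proof}

\section{Proofs for Section~\ref{sec:shear}}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
By density and continuity, it suffices to treat a trajectory over $K\times K'$ with continuous round functions $g_i$. Write $K'=\T^r$, let $z_1$ denote the first coordinate of $z\in K$, and define homomorphisms
\[
\iota_n:K\to K\times K',\qquad\iota_n(z)=(z,nz_1,n^2z_1,\ldots,n^rz_1).
\]
Each nontrivial character of $K\times K'$ is nontrivial on $\iota_n(K)$ for large $n$. Hence $(\iota_n)_\#\lambda$ converges weakly to the uniform law. In particular, $\iota_n(K)$ contains a finite $\varepsilon_n$-net of $K\times K'$, with $\varepsilon_n\to0$. Choose Borel maps $f_i^n:K\to K$ with
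\[
|\iota_n(f_i^n(z))-g_i(\iota_n(z))|\leq\varepsilon_n\qquad\text{for all }z,
\]
and let $Z^n$ be their trajectory. By uniform continuity and induction on $i$, the sequence $(\iota_nZ_i^n)_i$ is uniformly within $o(1)$ of the sequence generated by the $g_i$ from $(\iota_nZ_0^n,\iota_nZ_1^n)$. Its law therefore converges to that of the given trajectory. Its projection onto $K$ is $Z^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seven}]
Let $T$ permute the cubes of side $1/n$ in $K^2$ by translations, and let $\Gamma=\{g\in K^2:ng=0\}$. Then $T$ permutes each coset of the finite group $\Gamma$. For $M\in K^2$, the formula
\[
\pi_M(g)=T(M-g)-M
\]
therefore defines a permutation of $\Gamma$. Let $\rho_M$ be the linear map of $\T^\Gamma$ that moves entry $g$ to position $\pi_M(g)$. Let $\alpha(A)\in\Gamma$ be the position of the largest entry of $A\in[0,1)^\Gamma$. If the entries are distinct, then $\alpha(\rho_MA)=\pi_M(\alpha(A))$.

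We construct a trajectory $(P_i,A_i)$ over $K^2\times\T^\Gamma$, writing $P_i=(P_i',P_i'')$. Its rounds are listed below. Any component not mentioned receives the increment zero.
\[
\begin{array}{cl@{\qquad\quad}cl}
1:&P_2=P_0-(P_1'',0), & 5:&A_6=A_4+(\rho_{P_5}-I)A_5,\\[2pt]
2:&P_3=P_1+(0,P_2')+\alpha(A_2), & 6:&P_7=P_5+\alpha(A_6)-(0,P_6'),\\[2pt]
3:&A_4=A_2+(\rho_{P_3}^{-1}-I)A_3, & 7:&P_8=P_6+(P_7'',0).\\[2pt]
4:&A_5=A_3+A_4,
\end{array}
\]
The increment in round $i$ depends only on $(P_i,A_i)$, as required.

Put $w=(P_1',P_0')$. Rounds 1 and 2 give $P_3=M$, where $M=w+\alpha(A_2)$, and round 4 gives $P_5=M$. Rounds 3--5 give $A_5=A_2+\rho_M^{-1}A_3$ and then $A_6=\rho_MA_2$. Hence, almost surely,
\[
\alpha(A_6)=\pi_M(\alpha(A_2))=T(w)-M.
\]
Rounds 6 and 7 now give $(P_7',P_8')=T(w)$.

By Lemma~\ref{lem:aux}, the law of $(P_0',\ldots,P_8')$ lies in $\cL_7(K)$. Thus the graph measure of $(x,y)\mapsto T(y,x)$ is a limit of graph measures of seven-round maps. As $T$ and $n$ vary, these automorphisms are dense in $\Aut(K^2)$.
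\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
\emph{Step 1: three index orders.}
By induction, every $\omega_i$ is uniform. Work on the probability space generated by $Z$ and one fresh uniform variable, and put $H=\T^2$.

For $j\in\{1,16,31\}$, apply Lemma~\ref{lem:ros} successively to $N_j$, to $N_{j+1}$, and to the whole sample point. At each stage, condition on $\omega_{j-1}$ and the variables already treated. All three conditional laws are atomless, so the three resulting uniforms complete $\omega_{j-1}$ to a frame. By (ii), $N_j$ and $N_{j+1}$ are functions of the first and second uniform, respectively.

Split the third uniform into two by a measure isomorphism $\T\to\T^2$, and group the four variables into $a_j\in H^2$. We can do this so that $N_j$ is a function of the second $H$-component of $a_j$ and $N_{j+1}$ is a function of the first. Then two rounds over $\T\times H$, with zero increments in $H$, carry the frame $(\omega_{j-1},a_j)$ to $(\omega_{j+1},a_j)$. The latter is therefore also a frame.

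For $j\in\{1,16\}$, condition (i) shows that $\omega_{j+14}$ is the image of $\omega_{j+1}$ under an automorphism. So $(\omega_{j+1},a_{j+15})$ is a frame as well, and
\[
a_{j+15}=R^j_{\omega_{j+1}}(a_j)
\]
for a measurable family $R^j_\omega\in\Aut(H^2)$.

The sequence $Z$ is thus generated from the uniform variable $(\omega_0,a_1)$ by three pairs of rounds over $\T\times H$, separated by two \emph{blocks}. A block applies $(\omega,a)\mapsto(\omega,R^j_\omega a)$ and then thirteen of the rounds $f_i$ to $\omega$. We prove that every sequence generated in this way has its law in $\cL_{32}(\T)$.

The law depends continuously on the automorphisms being composed, and $\cL_{32}(\T)$ is closed. By approximation in measure, we may therefore assume the following for some $n$. Each $R^j_\omega$ depends only on $\fl{n\omega}$. Each $f_i$ within a block depends only on $\fl{nz}$ and takes values in $n^{-1}\Z/\Z$.

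\emph{Step 2: carrying out a block.}
Renumber the rounds of one block as $1,\ldots,13$, and put $c_i=\fl{nZ_i}$. The digits satisfy $c_{i+1}=c_{i-1}+nf_i(c_i/n)$ modulo $n$. There are consequently $n^2$ possible digit sequences $c$, and any two consecutive digits parametrize them bijectively. We must apply a prescribed $R_c\in\Aut(H^2)$ to the auxiliary pair, although round $i$ sees only the digit $c_i$.

Let $\Sigma$ be the set of words of length at most two over $\Z_n$. Enlarge the auxiliary variables to $A_i\in H^\Sigma$, keeping the original ones at the empty word $\varnothing$. In rounds $i=1,2,3,11,12,13$, set
\[
A_{i+1}(s)=\begin{cases}A_{i-1}(s)+A_i(sc_i),&s\text{ has length at most one},\\
A_{i-1}(s),&s\text{ has length two}.\end{cases}
\]
Substitution gives
\begin{align*}
A_0(\varnothing)&=A_4(\varnothing)-A_3(c_3)-A_3(c_1)+A_4(c_1c_2),\\
A_1(\varnothing)&=A_3(\varnothing)-A_4(c_2)+A_3(c_2c_3),\\
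A_{13}(\varnothing)&=A_{11}(\varnothing)+A_{10}(c_{12})+A_{11}(c_{12}c_{11}),\\
A_{14}(\varnothing)&=A_{10}(\varnothing)+A_{11}(c_{11})+A_{11}(c_{13})+A_{10}(c_{13}c_{12}).
\end{align*}
Denote the first two right-hand sides by $\mathsf P_c(A_3,A_4)\in H^2$ and the last two by $\mathsf Q_c(A_{10},A_{11})\in H^2$.

Let $\mathsf P$ be the homomorphism on $(H^\Sigma)^2$ that lists all the $\mathsf P_c$, together with all entries at words of length at most one. Each entry at a word of length two occurs in exactly one component of exactly one $\mathsf P_c$, and each component contains exactly one such entry. So $\mathsf P$ is an isomorphism of tori, and it preserves uniform measure. The same holds for the map $\mathsf Q$ defined from the $\mathsf Q_c$. Set
\[
\Pi=\mathsf Q^{-1}\circ\Bigl(\prod_cR_c\times\mathrm{id}\Bigr)\circ\mathsf P\in\Aut\bigl((H^\Sigma)^2\bigr).
\]
This single map satisfies $\mathsf Q_c\circ\Pi=R_c\circ\mathsf P_c$ for every $c$. Hence, if $(A_{10},A_{11})=\Pi(A_3,A_4)$, then
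\[
(A_{13}(\varnothing),A_{14}(\varnothing))=R_c(A_0(\varnothing),A_1(\varnothing)),
\]
which is the required action of the block.

\emph{Step 3: passing to the limit.}
By Lemma~\ref{lem:seven}, $\Pi$ is a limit of seven-round maps over $H^\Sigma$. These do not involve the $Z_i$, so they can be run alongside $f_4,\ldots,f_{10}$. Do this in both blocks, and give $H^\Sigma$ zero increments in the six remaining rounds. We obtain $32$-round trajectories over $\T\times H^\Sigma$ whose $\T$-components converge in law to $Z$. Lemma~\ref{lem:aux} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Choose continuous $f_1,\ldots,f_{32}$ and $\varepsilon>0$ such that $O$ contains every $f'$ with $\max_i\int|f_i'-f_i|\,d\lambda<\varepsilon$. For a probability density $\kappa$ on $\T$, put
\[
p_j^\kappa\bigl((z_0,z_1),(z_2,z_3)\bigr)=\kappa(z_2-z_0-f_j(z_1))\,\kappa(z_3-z_1-f_{j+1}(z_2)).
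\]
This is the density of $(\omega_{j-1},\omega_{j+1})$ precisely when $\omega_{j-1},N_j,N_{j+1}$ are independent, the first is uniform, and the other two have density $\kappa$. Both of its marginals on $\T^2$ are uniform.

Write $(u,s,t,v)=(\omega_0,\omega_2,\omega_{30},\omega_{32})$. Under condition (i) of Proposition~\ref{prop:noise}, these four points parametrize the whole sequence. In particular, $\omega_{15}=\Psi s$ and $t=\Psi'\omega_{17}$, where $\Psi=\Phi(f_3,\ldots,f_{15})$ and $\Psi'=\Phi(f_{18},\ldots,f_{30})$ are measure-preserving homeomorphisms.

Fix a strictly positive continuous density $\kappa_*$ with $\int|z|\kappa_*(z)\,dz<\varepsilon$. For small $\eta,\sigma\in(0,\varepsilon/2)$, let $\kappa=(1-\eta)\kappa_\sigma+\eta$, where $\kappa_\sigma$ is a continuous density supported in $\{|z|\leq\sigma\}$. Then $\int|z|\kappa(z)\,dz<\varepsilon$ as well. Define
\[
p=p_1^\kappa,\qquad q(s,t)=p_{16}^{\kappa_*}\bigl(\Psi s,(\Psi')^{-1}t\bigr),\qquad r=p_{31}^\kappa.
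\]
These densities are continuous and have uniform marginals. Also $q>0$ and $p,r\geq\eta^2$. For a coupling $\gamma$ of the uniform law on $\T^2$ with itself, put
\[
\Lambda\gamma(s,t)=\int p(u,s)\,r(t,v)\,\gamma(du,dv).
\]
This is again a density with uniform marginals. By equicontinuity, $\Lambda$ is continuous from the weak topology to the supremum norm. The set
\[
\mathcal U=\{\gamma:\|\Lambda\gamma-q\|_\infty<\eta^4\}
\]
is therefore weakly open in the set of couplings.

\emph{Step 1: $\mathcal U$ is nonempty for suitable $\eta$ and $\sigma$.}
For $\nu\in\T^4$ and a continuous function $g$ on $\T^2\times\T^2$, let
\[
J_\nu g(s,t)=g\bigl(\Phi(f_1+\nu_1,f_2+\nu_2)^{-1}s,\ \Phi(f_{31}+\nu_3,f_{32}+\nu_4)t\bigr).
\]
If $\gamma$ has density $g$, changing variables from $(u,v)$ to the four noise values gives
\[
\Lambda\gamma=\int J_\nu g\,\prod_{i=1}^4\kappa(\nu_i)\,d\nu.
\]
As $\sigma\to0$, this converges uniformly to $\Lambda_0g$, where $\Lambda_0$ is the average of $J_\nu$ under $((1-\eta)\delta_0+\eta\lambda)^{\otimes4}$.

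Let $C_0$ be the Banach space of continuous functions on $\T^2\times\T^2$ whose integral in each argument vanishes identically. Each $J_\nu$ fixes the constants and is a surjective isometry of $C_0$, and $\|\Lambda_0-J_0\|\leq8\eta$. For small $\eta$, the operator $\Lambda_0$ is therefore invertible on $C_0$. The function
\[
g=1+\Lambda_0^{-1}(q-1)
\]
converges uniformly to $J_0^{-1}q>0$ as $\eta\to0$. Fix $\eta$ so that $g>0$. Then $g$ is the density of a coupling and $\Lambda_0g=q$. For sufficiently small $\sigma$, this coupling belongs to $\mathcal U$. Since graph measures are dense, $\{T:\gamma_T\in\mathcal U\}$ is a nonempty open subset of $\Aut(\T^2)$.

\emph{Step 2: every $T$ in this set lies in the closure of $\Phi(O)$.}
Give $(u,s,t,v)$ the law
\[
\gamma_T(du,dv)\,\bigl[p(u,s)\,r(t,v)+q(s,t)-\Lambda\gamma_T(s,t)\bigr]\,ds\,dt.
\]
The bracket is positive because $pr\geq\eta^4$. Since $q-\Lambda\gamma_T\in C_0$, this is a probability law under which $v=T(u)$, and the pairs $(u,s)$ and $(t,v)$ have densities $p$ and $r$. Integrating out $(u,v)$ shows that $(s,t)$ has density $q$.

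The associated sequence $Z$ thus satisfies the hypotheses of Proposition~\ref{prop:noise}, with $\E|N_i|<\varepsilon$ for all $i$. Choose $f^n\in L^0(\T,\T)^{32}$ whose trajectories $Z^n$ converge in law to $Z$. Because $f_i$ is continuous and $Z_i^n$ is uniform,
\[
\int|f_i^n-f_i|\,d\lambda=\E\,|Z^n_{i+1}-Z^n_{i-1}-f_i(Z^n_i)|\longrightarrow\E|N_i|<\varepsilon.
\]
So $f^n\in O$ for large $n$. Also $\gamma_{\Phi(f^n)}\to\gamma_T$, and hence $\Phi(f^n)\to T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Let $\mathcal S=\Phi(L^0(\T,\T)^{32})$. It is dense by Lemma~\ref{lem:seven}, since padding with zero rounds only composes with a fixed automorphism.

Suppose that $\mathcal S$ is meager in some nonempty open set $G\subseteq\Aut(\T^2)$. The nonempty open set $\Phi^{-1}(G)$ is then covered by countably many closed sets $\Phi^{-1}(E_n)$, with each $E_n$ closed and nowhere dense. By Proposition~\ref{prop:local}, none of these preimages has an interior point. This contradicts Baire's theorem. So $\mathcal S$ is nonmeager in every nonempty open set. It is analytic and therefore has the Baire property \citep[Theorem~21.6]{kechris}. It follows that $\mathcal S$ is comeager.

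For any $T$, the comeager sets $T\mathcal S$ and $\mathcal S$ intersect. Thus $T=S_1\circ S_2^{-1}$ with $S_1,S_2\in\mathcal S$. The last shear of $S_2^{-1}$ and the first shear of $S_1$ are both horizontal. Combining them leaves $63$ shears.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Every standard atomless probability space is isomorphic to $\T^2$. The horizontal shears and the vertical shears form abelian subgroups, which are conjugate under the exchange of coordinates. The $63$ factors above alternate in a fixed pattern, which proves the first assertion.

For the second, Theorem~\ref{thm:axial} reduces the problem to an $i$-axial automorphism. Choose $j\neq i$, and regard this map as a measurable family of automorphisms of the $(i,j)$-torus, indexed by the other $d-2$ coordinates. The map sending $63$ functions to the composition of their shears is continuous and onto $\Aut(\T^2)$. By the Jankov--von Neumann theorem \citep[Theorem~18.1]{kechris}, it has a universally measurable right inverse. Apply this inverse to the family, and choose jointly measurable versions of the resulting $L^0$-valued maps. This writes the axial map as a composition of $63$ maps of the required form.
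\end{proof}

\end{document}
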